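\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\X}{{\mathcal X}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\at}{{\rm at}}
\newcommand{\HL}{{\rm HL}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\nt}{\triangledown}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf The exact range of maximal function characterizations of Hardy spaces on spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}
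\maketitle

\noindent{\bf Abstract}\quad
Let $\X$ be a space of homogeneous type, $\theta$ the smoothness index of its measure distance, and $p\in(0,1]$. We prove that the atomic $H^p$ quasi-norm is characterized by the nontangential maximal function of some approximation of the identity if and only if $p>1/(1+\theta)$. When points have measure zero and atomic series converge in $L^2$, it is characterized by the radial maximal function of some approximation of the identity if and only if $p>1-\theta$. In particular, radial characterizations of the Coifman--Weiss space can exist at and below the index $n/(n+1)$, which has been regarded as the best possible. We also obtain global and local characterizations for all kernels that are regular in one variable only. Finally, we find the exact range of $p$ for the heat semigroup on a doubling manifold with a Poincar\'e inequality.

\section{Introduction}

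A large part of the real-variable theory of Hardy spaces needs only a distance and a doubling measure. We work in the following setting of Coifman and Weiss \cite{CW}.

\begin{defn}
A space of homogeneous type is a metric space $(\X,d)$ with a Borel measure $\mu$ such that $V_t(x)\equiv\mu(B(x,t))\in(0,\infty)$ for every open ball and, for some $n>0$,
\begin{equation}\label{doub}
V_{\lambda t}(x)\le C_1\lambda^nV_t(x)\qquad(x\in\X,\ t>0,\ \lambda\ge1).
\end{equation}
\end{defn}

Quasi-metrics are covered as well. Each is comparable to a power of a metric \cite{MS1}, and such a change only rescales the exponents attached to $d$. We do not assume reverse doubling, and $\mu(\X)$ may be finite. Coifman and Weiss defined the atomic spaces $H^p_\at(\X)$ for all $p\in(0,1]$, and their work raised the following problem.

\smallskip
{\it Question 1: For which $p\in(0,1]$ does $H^p_\at(\X)$ have a radial maximal function characterization?}
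\smallskip

Uchiyama \cite{U} obtained such a characterization for $p$ near $1$ on Ahlfors $1$-regular spaces. Grafakos, Liu and Yang \cite{GLY} extended it to RD-spaces, that is, to reverse doubling measures. Yang and Zhou \cite{YZ} reached $p>n/(n+1)$ on RD-spaces of infinite measure, for kernels that are regular in both variables and satisfy a second difference condition.

He, Han, Li, Liu, Yang and Yuan \cite{HHLLYY} removed reverse doubling for kernels with exponential decay and $p>n/(n+\eta)$, where $\eta$ is the H\"older exponent of the wavelets of \cite{AH}. Finite measures and local spaces were treated in \cite{BDL,HYY}. On Ahlfors regular spaces, Alvarado and Mitrea \cite{AM} developed the theory for $p>n/(n+{\rm ind}(\X,d))$, where ${\rm ind}$ is the lower smoothness index of \cite{MMMM}. The recent monograph \cite{ZAYYY} carries this range over to doubling measures.

In these works optimality is argued from particular kernels or from the scarcity of H\"older functions. To our knowledge, it has not been decided on a given space which $p$ admit a characterization by {\it some} kernel. A second problem was left open in \cite{YZ}.

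\smallskip
{\it Question 2: On a doubling manifold with a Poincar\'e inequality, for which $p$ does the heat maximal function characterize $H^p_\at$?}
\smallskip

Our answer to Question 1 is in terms of the lower smoothness index of the measure distance $V(x,y)\equiv\mu(B(x,d(x,y)))$.

\begin{defn}
Let $\theta\in(0,\infty]$ be the supremum of all $s>0$ for which there is a constant $C$ such that, for all finite sequences $y_0,\dots,y_N\in\X$,
$$V(y_0,y_N)^s\le C\sum_{i=1}^NV(y_{i-1},y_i)^s.$$
\end{defn}

One always has $\theta\ge1/n$ (Lemma \ref{index}), and $\theta=1/n$ on $\R^n$.

First, we extend the theorem of \cite{YZ} to every space of homogeneous type and to kernels $S_t(x,y)$ with no regularity in $x$ (Theorem \ref{t1}). The same proof characterizes the local Hardy spaces by the plain radial maximal function. For general kernels, additional top-scale terms were needed in \cite{YZ,HYY}.

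Secondly, we show that a nontangential characterization exists exactly when $p>1/(1+\theta)$ (Theorem \ref{t2}). Sufficiency is close to what \cite{MS2,AM} give when applied to the measure distance. The new part is necessity, which holds for arbitrary kernels and includes the endpoint.

Thirdly, and this is the main point, the radial threshold is different: it is $1-\theta$ (Theorem \ref{t3}). For Ahlfors $n$-regular spaces containing a rectifiable curve, it is $(n-1)/n$ rather than $n/(n+1)$. In this range the original space of Coifman and Weiss may collapse to $\{0\}$, so we use atomic series converging in $L^2$. Under a condition on small scales, the result holds for the original quasi-norm too. Finally, Proposition \ref{heat} answers Question 2.

The main new device is a single kernel whose rows $S_t(x,\cdot)$ run through the cubes of a random dyadic system as $x$ varies, independently at different scales. Several ingredients are borrowed. Random cubes and splines come from \cite{AH,HT}, and the comparison with averaged dyadic Hardy spaces goes back to Davis \cite{D}; see also \cite{Tr}. Our second moment argument is modelled on the decoupling of tangent sequences \cite{KW}, and our stopping times on the martingale atomic decomposition \cite{He}. Lemma \ref{peetre} combines an iteration in the spirit of \cite{U} with an absorption argument from \cite{ST}. The passage from summability to power decay is the idea of Datko's theorem \cite{Da}.

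Section 2 contains the definitions, Section 3 the main results, Section 4 the applications, and Section 5 the proofs of the main theorems.

Throughout, $\alpha\equiv1/p-1$ and $\|\cdot\|_p$ is the $L^p(\X)$ quasi-norm. We write $\HL$ for the uncentered Hardy--Littlewood maximal operator. The symbols $\ls$ and $\sim$ hide constants that depend only on the space, the exponents and the kernel.

\section{Preliminaries}

Fix $b>1$ and let $T\equiv\{b^k:k\in\Z\}$. For $\gamma>0$, set
$$\Phi^\gamma_t(x,y)\equiv\frac1{V_{t+d(x,y)}(x)}\Big(\frac t{t+d(x,y)}\Big)^\gamma.$$
This function changes by a bounded factor when $x$ and $y$ are interchanged or moved by $O(t)$. Summation over annuli gives
$$\int\Phi_t^\gamma(x,y)|g(y)|\,d\mu(y)\ls\HL(g)(x),\qquad\int_{d(x,y)\ge Lt}\Phi_t^\gamma(x,y)\,d\mu(y)\ls L^{-\gamma}.$$
For any $z$, one of $d(x,z)$ and $d(z,y)$ is at least $d(x,y)/2$. Hence
\begin{equation}\label{conv}
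\int\Phi_t^\eta(x,z)\Phi^\gamma_t(z,y)\,d\mu(z)\ls\Phi_t^\eta(x,y)\qquad(0<\eta\le\gamma).
\end{equation}
If $\eta>n\alpha$, then \eqref{doub} also gives
\begin{equation}\label{Lp}
\int\Phi^\eta_t(x,y)^p\,d\mu(x)\ls V_t(y)^{1-p},\qquad\Phi_t^\eta(x,y)\ls V_t(x)^{-1/p}V_t(y)^\alpha.
\end{equation}

\begin{defn}
An approximation of the identity (AOTI) is a family $\{S_t\}_{t\in T}$ of Borel kernels such that, for some $\gamma>0$ and all $t,x,y$,
$$|S_t(x,y)|\le C\Phi_t^\gamma(x,y),\qquad\int S_t(x,y)\,d\mu(x)=1.$$
We write $S_tf(x)\equiv\int S_t(x,y)f(y)\,d\mu(y)$ and $S_t^*\phi(y)\equiv\int S_t(x,y)\phi(x)\,d\mu(x)$.
\end{defn}

No regularity is required. The kernels we construct also satisfy $\int S_t(x,y)\,d\mu(y)=1$.

To measure regularity, fix $a\ge0$ and put $W_\delta(y,t)\equiv V_t(y)^at^\delta$ for $\delta>0$, with $W_\delta(y,0)\equiv0$. By \eqref{doub}, for $0<\sigma\le t$,
\begin{equation}\label{W}
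\Big(\frac\sigma t\Big)^{na+\delta}\ls\frac{W_\delta(y,\sigma)}{W_\delta(y,t)}\ls\Big(\frac{V_\sigma(y)}{V_t(y)}\Big)^{a+\delta/n}.
\end{equation}

\begin{defn}
The norm of $\phi$ in $\G_{\delta,\gamma}(x,t)$ is the least $C$ such that, whenever $d(y,y')\le t$,
$$|\phi(y)|\le C\Phi_t^\gamma(x,y),\qquad|\phi(y)-\phi(y')|\le C\frac{W_\delta(y,d(y,y'))}{W_\delta(y,t)}\Phi^\gamma_t(x,y).$$
An AOTI is {\it regular of order} $(a,\delta,\gamma)$, where $\gamma>na+\delta$, if the norms $\|S_t(x,\cdot)\|_{\G_{\delta,\gamma}(x,t)}$ are uniformly bounded.
\end{defn}

The case $a=0$ is ordinary H\"older continuity in $y$. Changing $(x,t)$ gives an equivalent norm on the same space $\G_{\delta,\gamma}$. Given $\beta,\eta>0$, let $\G_0$ be the closure in $\G_{\beta,\eta}$ of the union of the spaces $\G_{\beta',\eta'}$ with $\beta'>\beta$ and $\eta'>\eta$. Its dual $\G_0'$ is our space of distributions.

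Let $S$ be regular with $\delta>\beta$ and $\gamma>\eta$, and set $S_tf(x)\equiv\langle f,S_t(x,\cdot)\rangle$ for $f\in\G_0'$. The space $\G_0$ is separable by the Arzel\`a--Ascoli theorem, and countably many point evaluations separate its elements. So $x\mapsto S_t(x,\cdot)$ is a Borel map into $\G_0$. If $|\psi|\ls\Phi_t^{\eta'}(x_1,\cdot)$ for some $\eta'>\eta$, then
\begin{equation}\label{fub}
\langle f,S_t^*\psi\rangle=\lim_{R\to\infty}\int_{B(x_1,R)}\psi\,S_tf\,d\mu.
\end{equation}
Indeed, for $\psi$ with bounded support this is a Bochner integral. By \eqref{conv}, the norm of $S_t^*(\psi\one_{\X\setminus B(x_1,R)})$ in $\G_{\beta,\eta}$ is $O(R^{\eta-\eta'})$.

\begin{defn}
For $\ell\in T\cup\{\infty\}$, the radial, nontangential and grand maximal functions are
\begin{gather*}
S^+_\ell f(x)\equiv\sup_{t\le\ell}|S_tf(x)|,\qquad S_\ell^\nt f(x)\equiv\sup_{d(x,x')<t\le\ell}|S_tf(x')|,\\
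G_\ell f(x)\equiv\sup\big\{|\langle f,\phi\rangle|:\ \phi\in\G_0,\ \|\phi\|_{\G_{\beta,\eta}(x',t)}\le1,\ d(x,x')<t\le\ell\big\},
\end{gather*}
where $t$ runs over $T$. We omit $\ell$ when $\ell=\infty$.
\end{defn}

\begin{defn}
A $(p,\ell)$-atom on $B=B(y,r)$ is a function $A$ with $|A|\le\mu(B)^{-1/p}\one_B$ such that $\int A\,d\mu=0$ unless $r\ge\ell$ or $B=\X$. An {\it atom} is a $(p,\infty)$-atom. Each of the following quasi-norms is the infimum of $(\sum|\lambda_i|^p)^{1/p}$ over representations $f=\sum\lambda_iA_i$, and is infinite if there is none.

(i) For the Coifman--Weiss space $H^p_\at$, the $A_i$ are atoms. The series converges in $L^1$ if $p=1$, and against every $\phi\in\Lip(\alpha)$ if $p<1$. Here $\Lip(\alpha)$ is defined by
$$[\phi]_\alpha\equiv\sup_{y\ne y'}\frac{|\phi(y)-\phi(y')|}{V(y,y')^\alpha}<\infty.$$

(ii) For $\HH^p_\at$, the $A_i$ are atoms and the series converges in $L^2$.

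(iii) For $H^p_{\ell,\at}$, the $A_i$ are $(p,\ell)$-atoms and the series converges in $\G_0'$.
\end{defn}

Convention (ii) is the customary one for Hardy spaces associated with operators; see \cite{BDL}.

\section{Main results}

We begin with regular kernels.

\begin{thm}\label{t1}
Let $S$ be a regular AOTI of order $(a,\delta,\gamma)$, and let $p\in(0,1]$ satisfy $\alpha<a+\delta/n$. Choose $\beta\in(0,\delta)$ and $\eta\in(0,\gamma)$ with $n\alpha<\min\{na+\beta,\eta\}$. Then, for all $\ell\in T\cup\{\infty\}$ and $f\in\G_0'$,
$$\|S^+_\ell f\|_p\sim\|S^\nt_\ell f\|_p\sim\|G_\ell f\|_p\sim\|f\|_{H^p_{\ell,\at}},$$
with constants independent of $\ell$. Moreover, restriction to $\G_0$ identifies $H^p_\at$ with $H^p_{\infty,\at}$.
\end{thm}

\begin{rem}
An $(\epsilon_1,\epsilon_2,\epsilon_3)$-AOTI of \cite{YZ} is regular of order $(0,\epsilon,\epsilon_2)$ for every $\epsilon<\min\{\epsilon_1,\epsilon_2\}$, so the range $p>n/(n+\epsilon)$ is recovered. Our test functions differ slightly from those of \cite{YZ}, but the resulting Hardy space is the same. For $f\in\G_0'$, the extra hypothesis (3.1) in \cite[Theorem 3.2]{YZ} is not needed.
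\end{rem}

The next two theorems give the exact ranges. In them, $A$ runs over all atoms.

\begin{thm}\label{t2}
For $p\in(0,1]$, the following are equivalent.

{\rm(i)} $p>1/(1+\theta)$.

{\rm(ii)} Theorem \ref{t1} applies, for this $p$, to some nonnegative symmetric AOTI supported in $\{d(x,y)\le Ct\}$. In particular, $\|S^\nt f\|_p\sim\|f\|_{H^p_\at}$.

{\rm(iii)} Some AOTI satisfies $\sup_A\|S^\nt A\|_p<\infty$.
\end{thm}

We say that $(H_p)$ holds if, for a sequence of scales $t\to0$, there are symmetric kernels $P_t\ge0$ supported in $\{d(x,y)\le Ct\}$ such that $\int P_t(x,y)\,d\mu(y)=1$ and
$$[P_t(x,\cdot)]_\alpha\le CV_t(x)^{-1/p}.$$
The kernels in Theorem \ref{t2} (ii) show that $(H_p)$ holds when $p>1/(1+\theta)$. It can also hold for much smaller $p$.

\begin{thm}\label{t3}
Suppose that $\mu(\{x\})=0$ for all $x$. For $p\in(0,1]$, the following are equivalent.

{\rm(i)} $p>1-\theta$.

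{\rm(ii)} There are sets $U_t(x)\subset B(x,Ct)$ with $\mu(U_t(x))\sim V_t(x)$ such that
$$S_tf(x)\equiv\frac1{\mu(U_t(x))}\int_{U_t(x)}f\,d\mu$$
is an AOTI and $\|S^+f\|_p\sim\|f\|_{\HH^p_\at}$ for all $f\in L^2(\X)$.

{\rm(iii)} Some AOTI satisfies $\sup_A\|S^+A\|_p<\infty$.

\noindent If {\rm(i)} and $(H_p)$ hold, the AOTI constructed for {\rm(ii)} also satisfies $\|S^+f\|_p\sim\|f\|_{H^p_\at}$ for all finite linear combinations $f$ of atoms.
\end{thm}

\begin{rem}
(i) Finite linear combinations of atoms are dense in $H^p_\at$.

(ii) Any characterization implies a uniform bound on atoms. So below the two thresholds, and at them, there is no characterization for any of the conventions on convergence.

(iii) The implication (iii)$\Rightarrow$(i) in Theorem \ref{t3} allows point masses, but our proof of (i)$\Rightarrow$(ii) does not. When $(H_p)$ fails, we do not decide in general whether the quasi-norms of $H^p_\at$ and $\HH^p_\at$ are equivalent. They are not on $\R^n$ for $p<n/(n+1)$, where $H^p_\at=\{0\}$.
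\end{rem}

\section{Applications}

{\bf (I) Ahlfors regular spaces and weighted lines}

\smallskip
Suppose that $V_t(x)\sim t^n$ for $t<{\rm diam}\,\X$. Then $\theta\ge1/n$. Equality holds if $\X$ contains a nonconstant rectifiable curve, as one sees by subdividing the curve. In particular, on Ahlfors $1$-regular metric spaces, Theorem \ref{t3} (ii) holds for every $p\in(0,1]$.

On $\R$ with any doubling measure, $V(x,y)\sim\mu([x,y])$, so $\theta=1$. The two thresholds are then $1/2$ and $0$, however large $n$ is.

Let $\X_n\equiv\Z^n\times\{0,1\}^{\mathbb N}$ carry the product of counting measure and the fair coin measure. Give it the metric $\max\{|j-j'|,2^{-i/n}\}$, where $i$ is the first place at which the two sequences differ. This is an Ahlfors $n$-regular RD-space of infinite measure, so it belongs to the setting of \cite{YZ}.

\begin{prop}
Consider characterizations of the Coifman--Weiss quasi-norm $\|\cdot\|_{H^p_\at}$ on finite linear combinations of atoms.

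{\rm(i)} On $\R^n$, a radial one exists if and only if $p\ge n/(n+1)$.

{\rm(ii)} On $\X_n$, a radial one exists if and only if $p>(n-1)/n$.

{\rm(iii)} On both spaces, a nontangential one exists if and only if $p>n/(n+1)$.
\end{prop}

\begin{proof}
Chains along a coordinate axis show that $\theta=1/n$ on both spaces. On $\R^n$, mollifiers give $(H_p)$ for $p\ge n/(n+1)$. For smaller $p$, the space $\Lip(\alpha)$ consists of constants and the quasi-norm vanishes, whereas $S^+$ does not vanish on all atoms, by Lemma \ref{sep}. On $\X_n$, the balls of radius $t<1$ form a partition, and averaging over them gives $(H_p)$ for every $p$. Now apply Theorems \ref{t2} and \ref{t3}.
\end{proof}

\noindent{\bf (II) Hardy spaces associated with the Laplace--Beltrami operator}

\smallskip
Let $M$ be a complete noncompact connected Riemannian manifold satisfying \eqref{doub} and the scaled $L^2$ Poincar\'e inequality. Put $K_t\equiv e^{-t^2\Delta}$. We use the following standard facts; see \cite[Chapter 5]{SC}. The measure is reverse doubling. The kernel $K_t(x,y)$ is symmetric, has integral $1$, is uniformly H\"older continuous at scale $t$, and is bounded by $CV_t(x)^{-1}e^{-cd(x,y)^2/t^2}$. Every solution $u$ of the heat equation in $Q=B(x,R)\times(s-R^2,s]$ satisfies the mean value inequality
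$$|u(x,s)|^p\ls\frac1{R^2V_R(x)}\iint_Q|u|^p.$$

Let $\theta_\Delta>0$ be the supremum of all $s$ such that, for all $x$ and $d(y,y')\le t$,
$$|K_t(x,y)-K_t(x,y')|\le C\Big(\frac{V(y,y')}{V_t(y)}\Big)^s\frac1{V_t(y)}.$$

\begin{prop}\label{heat}
Let $p\in(0,1]$. Then $\|\sup_{t>0}|K_tf|\,\|_p\sim\|f\|_{H^p_\at(M)}$ on finite linear combinations of atoms if and only if $p>1/(1+\theta_\Delta)$. In that case the equivalence holds for all $f\in\G_0'$, with $\G_0$ as in Theorem \ref{t1}.
\end{prop}

If $V_t(x)\sim t^n$, the range is exactly $p>n/(n+\epsilon^*)$, where $\epsilon^*$ is the supremum of the H\"older exponents of the heat kernel. For elliptic operators on $\R^n$, a related link between critical exponents and kernel regularity is in \cite{AE}.

\begin{proof}
Let $\alpha<\theta_\Delta$. Take a geometric mean with the Gaussian bound and use reverse doubling. This shows that $K$ is regular of order $(\alpha,\delta,\gamma)$ for some $\delta>0$ and all large $\gamma$, uniformly in $t>0$. Since $K^+f\le\sup_{t>0}|K_tf|\ls Gf$, Theorem \ref{t1} applies.

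Conversely, let $p<1$, and assume that $g_A\equiv\sup_t|K_tA|$ satisfies $\|g_A\|_p\ls1$ for all atoms $A$. The mean value inequality gives $|K_tA(x)|\ls V_t(x)^{-1/p}$. Let $A$ be an atom on $B(y,r)$, $t\ge r$ and $R\equiv t+d(x,y)$. Then
$$|K_tA(x)|\ls(t/R)^{2/p}V_R(y)^{-1/p}.$$
For $d(x,y)>4t$, this follows by extending the solution on $B(x,R/2)$ by zero to negative times.

Set $I_t\equiv\int|K_tA(x)|V_R(y)^\alpha(R/t)^\alpha\,d\mu(x)$. The integrand is $\ls g_A^p(t/R)^\alpha$ when $t\le d(x,y)$. Otherwise it is $\ls\min\{g_AV_t(y)^\alpha,V_t(y)^{-1}\}$. Summing geometric series, we get
\begin{equation}\label{datko}
\sup_{t\ge r}I_t+\sum_{i\ge0}I_{2^ir}\ls\|g_A\|_p^p\ls1.
\end{equation}

Let $[\phi]_\alpha\le1$. Then $|\int AK_t\phi\,d\mu|\ls1$, by \eqref{datko} for $t\ge r$ and by the Gaussian bound for $t<r$. For $\epsilon>0$ and $0<\delta\le\min\{\alpha,1\}$, the number
$$N\equiv\sup_{A,\,t}\frac{|\int AK_t\phi\,d\mu|}{\max\{r/t,\epsilon\}^\delta}$$
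is therefore finite. Atoms test mean oscillation, so telescoping over balls and reverse doubling give
\begin{equation}\label{camp}
|K_t\phi(y)-K_t\phi(y')|\ls N\max\{d(y,y')/t,\epsilon\}^\delta V(y,y')^\alpha,
\end{equation}
with a constant independent of $\delta$ and $\epsilon$.

Fix $k\in\mathbb N$ and take $\delta=\min\{\alpha,1/(k+1)\}$. If $r>2^{-k-1}t$, the quotient defining $N$ is $\ls1$. Otherwise use \eqref{datko} to choose $\sigma=2^ir$, $1\le i\le k$, with $I_\sigma\ls1/k$. Put $t'=(t^2-\sigma^2)^{1/2}\ge t/2$. By \eqref{camp},
$$\Big|\int AK_t\phi\,d\mu\Big|=\Big|\int K_\sigma A\,[K_{t'}\phi-K_{t'}\phi(y)]\,d\mu\Big|\ls N2^{(k+1)\delta}\max\{r/t,\epsilon\}^\delta I_\sigma.$$
Thus $N\le CN/k+C$, and $N\ls1$ once $k$ is large. Let $\epsilon\to0$ in \eqref{camp}.

Apply the result to $\phi=K_t(x,\cdot)$. The bound $|K_tA(x)|\ls V_t(x)^{-1/p}$ shows that $[\phi]_\alpha\ls V_t(x)^{-1/p}$. Hence, for $d(y,y')\le t$,
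$$|K_{\sqrt2t}(x,y)-K_{\sqrt2t}(x,y')|\ls\Big(\frac{V(y,y')}{V_t(y)}\Big)^{\alpha+\delta/n}\frac{(1+d(x,y)/t)^{n/p}}{V_t(y)}.$$
A geometric mean with the Gaussian bound yields $\theta_\Delta\ge\alpha+\delta/n>\alpha$.
\end{proof}

\section{Proofs of main theorems}

A {\it chain} is a finite sequence $y_0,\dots,y_N$, and we write $d_i\equiv d(y_{i-1},y_i)$. It is an {\it $r$-chain} if all $d_i\le2r$.

\begin{lem}\label{rd}
There is $\kappa>0$ with the following property. If $y$ belongs to an $r$-chain with $d(y_0,y_N)\ge R$, then $V_{\tau'}(y)\gs(\tau'/\tau)^\kappa V_\tau(y)$ for $r\le\tau\le\tau'\le R$.
\end{lem}

\begin{proof}
For $r\le\sigma\le R/4$, the chain contains a point $y'$ with $2\sigma\le d(y,y')<4\sigma$. The balls $B(y,\sigma)$ and $B(y',\sigma)$ are disjoint and have comparable measures. So $V_{5\sigma}(y)\ge(1+c)V_\sigma(y)$, and we iterate.
\end{proof}

\begin{lem}\label{index}
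For $s\ge0$, the following are equivalent.

{\rm(i)} $s<\theta$.

{\rm(ii)} For some $L\ge4$ and all $r>0$, every $r$-chain with $d(y_0,y_N)\ge Lr$ satisfies $\sum_{i<N}V_r(y_i)^s\ge2V_{2Lr}(y_0)^s$.

{\rm(iii)} For $a=s$ and some $\delta>0$, every chain satisfies
\begin{equation}\label{chain}
W_\delta(y_0,d(y_0,y_N))\ls\sum_{i=1}^NW_\delta(y_{i-1},d_i).
\end{equation}
Moreover, \eqref{chain} implies $\theta\ge a+\delta/n$. In particular, $\theta\ge1/n$.
\end{lem}

\begin{proof}
(i)$\Rightarrow$(ii). Take an exponent $s'>s$ that is admissible in the definition of $\theta$. Stop the chain at its first exit from $B(y_0,Lr)$. By Lemma \ref{rd},
$$V_{Lr}(y_0)^{s'}\ls\sum_{i<N}V_r(y_i)^{s'}\ls[L^{-\kappa}V_{Lr}(y_0)]^{s'-s}\sum_{i<N}V_r(y_i)^s.$$
Now take $L$ large.

(ii)$\Rightarrow$(iii). Choose $\delta$ with $(2L)^\delta\le2$. We show by induction on $N$ that the sum in \eqref{chain} is at least $cW_\delta(y_0,R)$ whenever $0<R\le d(y_0,y_N)$. Stop the chain at its first exit from $B(y_0,R)$, and put $r=R/(2L)$. If some $d_i\ge r$, that term alone suffices by doubling. This case fixes $c$ and covers $N=1$.

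Otherwise let $x_0=y_0$, and let $x_{j+1}$ be the first point after $x_j$ at distance at least $r$ from $x_j$. We obtain an $r$-chain $x_0,\dots,x_J$ with $d(x_0,x_J)\ge R-r\ge Lr$, so $J\ge2$. Apply the induction hypothesis to the $J$ blocks, and then (ii). The sum is at least
$$cr^\delta\sum_{j<J}V_r(x_j)^s\ge2cr^\delta V_R(y_0)^s\ge cW_\delta(y_0,R).$$

(iii)$\Rightarrow$(i). Put $R=d(y_0,y_N)$ and stop the chain at its first exit from $B(y_0,R)$. If some $d_i\ge R$, then $V(y_{i-1},y_i)\gs V_R(y_0)$. Otherwise \eqref{chain} and \eqref{W} give $\sum_i[V(y_{i-1},y_i)/V_R(y_0)]^{a+\delta/n}\gs1$. Thus $\theta\ge a+\delta/n$. For $a=0$ and $\delta=1$, \eqref{chain} is the triangle inequality.
\end{proof}

\begin{lem}\label{sep}
For every AOTI there is $K>2$ with the following property. Let $\tau\in T$, and let $\nu$ and $\nu'$ be probability measures carried by $B(y,2\tau)$ and $\X\setminus B(y,2K\tau)$. Then $|S_\tau\nu-S_\tau\nu'|\gs1/V_\tau(y)$ on a subset of $B(y,K\tau)$ of measure $\gs V_\tau(y)$.
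\end{lem}

\begin{proof}
Choose $K$ so that $\int_{d(x,w)\ge(K-2)\tau}|S_\tau(x,w)|\,d\mu(x)\le1/4$ for all $w$ and $\tau$. Let $B=B(y,K\tau)$ and $u=S_\tau\nu-S_\tau\nu'$. Then $|\int_Bu\,d\mu|\ge1/2$, while $|u|\ls1/V_\tau(y)$ on $B$. So the set where $|u|\ge1/(4\mu(B))$ has the required measure.
\end{proof}

The next lemma adapts the random cubes of \cite{AH,HT} to the function $W_\delta$.

\begin{lem}\label{cubes}
Assume \eqref{chain}, and let $0<\delta_1<\delta$. Let $t_0\in T$, let $\Lambda\in T$ be large, and put $t_k\equiv t_0\Lambda^{-k}$. Let $Z_k$ be a maximal $t_k$-separated set. There are independent random maps $\pi_k:\X\to Z_k$, on a standard probability space $(\Omega,\PP)$, with $d(y,\pi_k(y))<2t_k$ and the following properties.

{\rm(i)} For each $y$, the labels $z_k(y)\equiv\lim_{m\to\infty}\pi_k\circ\dots\circ\pi_m(y)$ exist almost surely, and $z_k=\pi_k(z_{k+1})$.

{\rm(ii)} The cubes $Q_z^k\equiv\{y:z_k(y)=z\}$ satisfy $B(z,t_k/8)\subset Q^k_z\subset B(z,2t_k)$.

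{\rm(iii)} For $r\le t_k$, the label $z_k$ is defined and constant on $B(y,r)$ outside an event of probability $\ls W_{\delta_1}(y,r)/W_{\delta_1}(y,t_k)$.
\end{lem}

\begin{proof}
Let $D(y,y')$ be the infimum of $\sum_i[W_\delta(y_{i-1},d_i)+W_\delta(y_i,d_i)]$ over chains from $y$ to $y'$. By \eqref{chain}, $D$ is a metric with $D(y,y')\sim W_\delta(y,d(y,y'))$. Given a nonempty set $F\subset B(z,t)$, put $\psi\equiv(1-CD(\cdot,F)/W_\delta(z,t))_+$ with $C$ large. Then
\begin{equation}\label{cut}
\begin{gathered}
\psi=1\text{ on }F,\qquad\psi=0\text{ where }d(\cdot,F)\ge t/4,\\
|\psi(y)-\psi(y')|\ls W_\delta(y,d(y,y'))/W_\delta(z,t).
\end{gathered}
\end{equation}

For $z\in Z_k$, let $\psi_z^k$ be this function for $t=t_k$ and $F=\{y:d(y,z)=d(y,Z_k)\}$. Let $u_k$, $k\in\Z$, be independent and uniform on $[0,1)$. Define $\pi_k(y)$ to be the first $z$, in a fixed enumeration of $Z_k$, with $\psi_z^k(y)>u_k$. Then $d(y,\pi_k(y))<5t_k/4$, and $\pi_k=z$ on $B(z,t_k/4)$. For $\Lambda\ge16$, the map $\pi_k\circ\dots\circ\pi_m$ moves points by less than $2t_k$. This gives (ii).

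Let $E_j$ be the event that $u_j$ lies between the infimum and the supremum of some $\psi^j_z$ on $B(y,3t_{j+1})$. Outside $E_j$, the map $\pi_j$ is constant on this ball. Only boundedly many $z$ matter, so \eqref{cut} gives
$$\PP(E_j)\le C_3W_\delta(y,t_{j+1})/W_\delta(y,t_j),$$
with $C_3$ independent of $\Lambda$.

Let $t_{m+1}<r\le t_m$. Suppose that $E_j$ fails for some $j$ with $k\le j<m$. Then $\pi_k\circ\dots\circ\pi_{m'}(y')$ is independent of $y'\in B(y,r)$ and of $m'\ge j$. By independence, all these events occur with probability at most
$$C_3^{m-k}\frac{W_\delta(y,t_m)}{W_\delta(y,t_k)}\le\frac{W_{\delta_1}(y,t_m)}{W_{\delta_1}(y,t_k)},$$
provided that $\Lambda^{\delta-\delta_1}\ge C_3$. This proves (iii). Letting $r\to0$ gives (i).
\end{proof}

The splines $\varphi^k_z(y)\equiv\PP(z_k(y)=z)$, $z\in Z_k$, form a partition of unity. By (ii) and (iii), the functions $\varphi_z^k/\|\varphi_z^k\|_1$ have uniformly bounded norms in $\G_{\delta_1,\gamma}(z,t_k)$, for every $\gamma$. Hence the kernels
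\begin{equation}\label{Pk}
P_k(x,y)\equiv\sum_{z\in Z_k}\frac{\varphi^k_z(x)\varphi_z^k(y)}{\|\varphi_z^k\|_1},
\end{equation}
used for $t_{k+1}<t\le t_k$, form a regular AOTI of order $(a,\delta_1,\gamma)$ for all large $\gamma$. It is nonnegative, symmetric and supported in $\{d(x,y)\le Ct\}$.

In the next lemma we take $t_0=\ell$ if $\ell<\infty$, and $t_0>{\rm diam}\,\X$ if $\ell=\infty$ and $\X$ is bounded. In these two cases $k$ runs over $k\ge0$, and we call $0$ the {\it top level}. In the remaining case $\mu(\X)=\infty$ and $k$ runs over $\Z$.

\begin{lem}\label{mart}
Let $z_k$ be the random labels, or one realization of them that is defined almost everywhere. In the second case $\E$ is omitted. Let $c_z^k$ be numbers such that $F_k\equiv c^k_{z_k}$ is a martingale on $\X\times\Omega$ for the $\sigma$-algebras $\sigma(z_j:j\le k)$. Let $g\in L^p(\X)$ be lower semicontinuous, with positive infimum on each ball, and assume that $|c_z^k|\le g$ on $B(z,7t_{k-1})$.

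Then there are $\lambda_i\ge0$, balls $B_i$, and $(p,\ell)$-atoms $A_i^m$, $A_i$ on $B_i$ such that $A_i^m\to A_i$ almost everywhere as $m\to\infty$, and
$$\E F_m=\sum_i\lambda_iA_i^m,\qquad\sum_i\lambda_i^p\ls\|g\|_p^p,\qquad\sum_i\lambda_i\mu(B_i)^{-1/p}\one_{B_i}\ls g.$$
Moreover, $A^m_i=0$ unless $B_i$ has radius at least $t_m$.
\end{lem}

\begin{proof}
Let $O_j\equiv\{g>2^j\}$, and let $\nu_j$ be the first $k$ with $B(z_k,5t_k)\subset O_j$, or $\infty$ if there is none. These balls decrease as $k$ increases, and $\nu_j>-\infty$ because $\mu(O_j)<\infty$. If $\nu_j<\nu_{j+1}$ and $\nu_j\le k\le\nu_{j+1}$, then $B(z_k,7t_{k-1})\not\subset O_{j+1}$. So $|F_k|\le2^{j+1}$ for such $k$. Define
$$h^m_{j,k,z}\equiv\E\big[(F_{\nu_{j+1}\wedge m}-F_{\nu_j\wedge m})\one_{\{\nu_j=k,\,z_k=z\}}\big].$$
This function is bounded by $2^{j+2}$, is supported in $B(z,2t_k)$, and vanishes if $k\ge m$. It has integral zero by optional stopping. It converges almost everywhere as $m\to\infty$, by the convergence theorem for bounded martingales.

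For fixed $j$, a pair $(k,z)$ contributes only if $B(z,5t_k)\subset O_j$ and either $k$ is the top level or $B(z,7t_{k-1})\not\subset O_j$. In the latter case, $3t_k\le d(y,\X\setminus O_j)\le9t_{k-1}$ for $y\in B(z,2t_k)$. So the contributing balls $B(z,2t_k)$ lie in $O_j$ and have bounded overlap. With the coefficients $\lambda\equiv2^{j+2}\mu(B(z,2t_k))^{1/p}$, the two estimates follow from
$$\sum_j2^{jp}\mu(O_j)\ls\|g\|_p^p,\qquad\sum_j2^j\one_{O_j}\ls g.$$

It remains to sum. If $\nu_j\le m$ at $y$, then $B(y,t_m)\subset O_j$, which fails for large $j$. So the series $\sum_j(F_{\nu_{j+1}\wedge m}-F_{\nu_j\wedge m})$ converges uniformly on $\Omega$ for each $y$.

If there is no top level, then $\nu_j\to-\infty$ as $j\to-\infty$, and $|F_k|^p\le\|g\|_p^p/V_{t_k}(y)\to0$ as $k\to-\infty$. The series then telescopes to $F_m$. If there is a top level, it telescopes to $F_m-F_0$. In that case $\E F_0=\sum_zc_z^0\,\E\one_{Q_z^0}$ is a sum of multiples of $(p,\ell)$-atoms on the balls $B(z,2t_0)$. These terms obey the same estimates, since $|c_z^0|\le g$ on those balls.
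\end{proof}

The following two lemmas take the place of the Calder\'on reproducing formulae.

\begin{lem}\label{approx}
Let $S$ be regular of order $(a,\delta,\gamma)$, and let $0<\eta\le\gamma$. Suppose that $\|\phi\|_{\G_{\delta,\eta}(x,t)}\le1$, $\tau\in T$ and $\tau\le t$. Then $e\equiv\phi-S_\tau^*\phi$ satisfies
\begin{equation}\label{err}
\|e\|_{\G_{\delta,\eta}(x,t)}\le C_2,\qquad|e(y)|\le C_2\frac{W_\delta(y,\tau)}{W_\delta(y,t)}\Phi_t^\eta(x,y),
\end{equation}
with $C_2\ge1$ independent of $\phi,x,t,\tau$. For $0<\beta<\delta$, any function satisfying \eqref{err} has norm $\ls C_2(\tau/t)^{\delta-\beta}$ in $\G_{\beta,\eta}(x,t)$.
\end{lem}

\begin{proof}
We first claim that
$$I(y)\equiv\int|\phi(z)-\phi(y)|\Phi^\gamma_\tau(z,y)\,d\mu(z)\ls\frac{W_\delta(y,\tau)}{W_\delta(y,t)}\Phi_t^\eta(x,y).$$
Where $d(z,y)\le t$, use $W_\delta(y,d(y,z))\ls W_\delta(y,\tau)(1+d(y,z)/\tau)^{na+\delta}$ and $\gamma>na+\delta$. Where $d(z,y)>t$, use $\Phi_\tau^\gamma\ls(\tau/t)^\gamma\Phi_t^\gamma$, \eqref{conv} and \eqref{W}. This proves the claim.

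Since $\int S_\tau(z,y)\,d\mu(z)=1$, we have $|e(y)|\ls I(y)$. For $h\equiv d(y,y')\le\tau$,
\begin{align*}
|S_\tau^*\phi(y)-S_\tau^*\phi(y')|&=\Big|\int[\phi(z)-\phi(y)][S_\tau(z,y)-S_\tau(z,y')]\,d\mu(z)\Big|\\
&\ls\frac{W_\delta(y,h)}{W_\delta(y,\tau)}I(y).
\end{align*}
For $\tau<h\le t$, estimate $|e(y)|$ and $|e(y')|$ separately. This proves \eqref{err}. For the last assertion, use the first bound in \eqref{err} when $h\le\tau$ and the second when $h>\tau$.
\end{proof}

\begin{lem}\label{peetre}
In the setting of Theorem \ref{t1}, choose $q\in(0,p)$ with $n(1/q-1)<\min\{na+\beta,\eta\}$. If $f\in\G_0'$, $t\in T$ and $\|\phi\|_{\G_{\delta,\gamma}(x,t)}\le1$, then
$$|\langle f,\phi\rangle|\ls\big[\HL((S_t^+f)^q)(x)\big]^{1/q}.$$
\end{lem}

\begin{proof}
Fix $x$ and $t$. For $\sigma\in T$ with $\sigma\le t$, put
$$v(y,\sigma)\equiv\frac{W_\beta(y,\sigma)}{W_\beta(y,t)}\Phi_t^\eta(x,y),\qquad w(y,\sigma)\equiv V_\sigma(y)v(y,\sigma).$$
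We claim that
\begin{equation}\label{star}
w(y,\sigma)\Phi_\sigma^\gamma(y,z)\ls v(z,\sigma).
\end{equation}
Write $\rho(y)=V_\sigma(y)/V_t(y)$ and $h=d(y,z)$. If $h\le t$, then $V_\sigma(y)\Phi^\gamma_\sigma(y,z)\le(1+h/\sigma)^{-\gamma}$ and $\rho(y)\ls(1+h/\sigma)^n\rho(z)$. Since $\gamma>na$, \eqref{star} follows. If $h>t$, then
$$V_\sigma(y)\Phi_\sigma^\gamma(y,z)\ls(\sigma/t)^\gamma V_t(y)\Phi_t^\gamma(y,z),\qquad\rho(y)\ls(t/\sigma)^n\rho(z).$$
Also $V_t(y)\Phi_t^\eta(x,y)\Phi_t^\gamma(y,z)\ls\Phi_t^\eta(x,z)$, by restricting the integral in \eqref{conv} to $B(y,t)$. This proves \eqref{star}.

Let $N$ be the supremum of $w(y,\sigma)|\langle f,\psi\rangle|$ over all $y$, $\sigma\le t$ and $\|\psi\|_{\G_{\delta,\gamma}(y,\sigma)}\le1$. By \eqref{star}, the functions $w(y,\sigma)\psi$ are bounded in $\G_{\beta,\eta}(x,t)$, so $N<\infty$. Since $w(x,t)=1$, we have $|\langle f,\phi\rangle|\le N$. Also $|S_\sigma f(z)|\ls N/w(z,\sigma)$.

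Fix such $y,\sigma,\psi$. Choose $\Lambda_1\in T$ with $\Lambda_1^{\delta-\beta}\ge2C_2$, and define
$$\sigma_j\equiv\Lambda_1^{-j}\sigma,\qquad\psi_0\equiv\psi,\qquad\psi_{j+1}\equiv\psi_j-S^*_{\sigma_{j+1}}\psi_j.$$
By Lemma \ref{approx}, $\psi_j$ satisfies \eqref{err} at $(y,\sigma)$, with decay exponent $\gamma$, $\tau=\sigma_j$ and constant $C_2^j$. Hence $\psi_j\to0$ in $\G_0$, and $\psi=\sum_jS^*_{\sigma_{j+1}}\psi_j$. By \eqref{star},
$$w(y,\sigma)|\psi_j(z)|\ls2^{-j}v(z,\sigma_j)\ls2^{-j}v(z,\sigma_{j+1}).$$
Now \eqref{fub} gives
\begin{align*}
w(y,\sigma)|\langle f,\psi\rangle|&\ls\sum_j2^{-j}\int v(z,\sigma_{j+1})|S_{\sigma_{j+1}}f(z)|\,d\mu(z)\\
&\ls N^{1-q}\sum_j2^{-j}\int\frac{w(z,\sigma_{j+1})^q}{V_{\sigma_{j+1}}(z)}[S_t^+f(z)]^q\,d\mu(z).
\end{align*}
By \eqref{W}, \eqref{doub} and the choice of $q$, for all $\sigma'\le t$,
$$\frac{w(z,\sigma')^q}{V_{\sigma'}(z)}\ls V_t(z)^{q-1}\Phi_t^\eta(x,z)^q\ls\Phi_t^{\eta q-n(1-q)}(x,z),$$
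and $\eta q>n(1-q)$. Thus $N\ls N^{1-q}\HL((S_t^+f)^q)(x)$. Since $N$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Clearly $S^+_\ell f\le S^\nt_\ell f\ls G_\ell f$.

{\it Step 1: $\|G_\ell f\|_p\ls\|f\|_{H^p_{\ell,\at}}$.} Let $A$ be a $(p,\ell)$-atom on $B=B(y,r)$. On $B(y,2r)$ we use $G_\ell A\ls\mu(B)^{-1/p}$. Let $x\notin B(y,2r)$. Scales $t\le r$ contribute $\ls\mu(B)^{-\alpha}\Phi_r^\eta(x,y)$ to $G_\ell A(x)$. If a scale $t$ with $r<t\le\ell$ occurs, then $A$ has integral zero, and this scale contributes
$$\ls\mu(B)^{-\alpha}\frac{W_\beta(y,r)}{W_\beta(y,t)}\Phi^\eta_t(x,y)\ls(r/t)^\epsilon V_t(y)^{-\alpha}\Phi_t^\eta(x,y).$$
Here $\epsilon>0$ comes from \eqref{W} and $na+\beta>n\alpha$. By \eqref{Lp}, $\|G_\ell A\|_p\ls1$, which proves Step 1. It also shows that the $(p,\ell)$-atoms form a bounded subset of $\G_0'$.

{\it Step 2: \eqref{chain} holds.} Let $R=d(y_0,y_N)$ and stop the chain at its first exit from $B(y_0,R)$. Let $\tau$ be the largest element of $T$ with $2K\tau\le R$. If some $d_i>\tau$, that term suffices. Otherwise, Lemma \ref{sep} for the point masses at $y_0$ and $y_N$ gives $x\in B(y_0,K\tau)$ with
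$$\frac1{V_\tau(y_0)}\ls\sum_i|S_\tau(x,y_{i-1})-S_\tau(x,y_i)|\ls\frac1{V_\tau(y_0)}\sum_i\frac{W_\delta(y_{i-1},d_i)}{W_\delta(y_0,R)}.$$

{\it Step 3: $\|f\|_{H^p_{\ell,\at}}\ls\|S_\ell^+f\|_p$.} Assume that the right-hand side is finite. Apply Lemma \ref{cubes} with $\delta_1\in(\beta,\delta)$, and set $c_z^k\equiv\langle f,\varphi_z^k\rangle/\|\varphi^k_z\|_1$. The map $\pi_k$ is independent of $z_{k+1}$, so
$$\varphi_z^k=\sum_{z'\in Z_{k+1}}\PP(\pi_k(z')=z)\varphi_{z'}^{k+1}.$$
This finite sum shows that $F_k$ and $F_{k+1}$ have the same integral over $\{z_k=z\}$. The earlier labels are functions of $z_k$ and of the maps $\pi_j$, $j<k$, which are independent of $(z_k,z_{k+1})$. Hence $F_k$ is a martingale.

The kernel $S$ is also regular of order $(a,\delta_1,\gamma)$. By Lemma \ref{peetre}, the function $g\equiv C[\HL((S^+_\ell f)^q)]^{1/q}$ dominates $|c^k_z|$ on $B(z,7t_{k-1})$. Moreover, $\|g\|_p\ls\|S_\ell^+f\|_p$. Either $g=0$ and all $c_z^k$ vanish, or Lemma \ref{mart} applies. In both cases $P_mf=\E F_m=\sum_i\lambda_iA_i^m$ with $\sum\lambda_i^p\ls\|S_\ell^+f\|_p^p$.

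Let $\phi\in\G_{\beta',\eta'}$, where $\beta<\beta'\le\delta_1$ and $\eta<\eta'\le\gamma$. Such functions are dense in $\G_0$. We have $|A_i^m|\ls V_{t_m}(\cdot)^{-\alpha}\one_{B_i}/\mu(B_i)$, and $|\phi|V_{t_m}(\cdot)^{-\alpha}$ is bounded by \eqref{Lp}. So we may integrate term by term, and \eqref{fub} gives
$$\langle f,P_m\phi\rangle=\sum_i\lambda_i\int A_i^m\phi\,d\mu.$$
By Lemma \ref{approx}, $P_m\phi\to\phi$ in $\G_0$. Since $\sum\lambda_i<\infty$ and atoms are bounded in $\G_0'$, dominated convergence gives $f=\sum\lambda_iA_i$.

{\it Step 4: identification with $H^p_\at$.} By \eqref{Lp} and \eqref{W}, $\G_0\subset\Lip(\alpha)$. It remains to show that an atomic series $f=\sum\lambda_iA_i$ vanishing on $\G_0$ is zero in $H^p_\at$. If $p=1$, then $f\in L^1$ and $P_mf=0$ for all $m$, so $f=0$.

Let $p<1$. The functional $\phi\mapsto\sum\lambda_i\int A_i\phi\,d\mu$ is continuous under locally bounded almost everywhere convergence with $[\phi]_\alpha$ bounded. Truncating the values of $\phi$, we may assume that $\phi$ is bounded. The cut-offs \eqref{cut} for $F=B(x_1,R)$ have seminorm $\ls V_R(x_1)^{-\alpha}$, so we may also assume that $\phi$ has bounded support. Then $P_m\phi\in\G_0$ and $P_m\phi\to\phi$ boundedly almost everywhere.

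Finally, $[P_m\phi]_\alpha\ls[\phi]_\alpha$. For $d(y,y')\le t_m$, this follows from the regularity of $P_m$ and \eqref{W}, after subtracting the constant $\phi(y)$. For $d(y,y')>t_m$, it follows from $|P_m\phi-\phi|\ls[\phi]_\alpha V_{t_m}(\cdot)^\alpha$. Hence $f=0$.
\end{proof}

We turn to the necessary conditions.

\begin{lem}\label{nec}
Let $p\in(0,1)$ and let $S$ be any AOTI.

{\rm(R)} If $\sup_A\|S^+A\|_p<\infty$, then $1-p<\theta$.

{\rm(N)} If $\sup_A\|S^\nt A\|_p<\infty$, then $\alpha<\theta$.
\end{lem}

\begin{proof}
Put $s=1-p$ in case (R) and $s=\alpha$ in case (N). We verify Lemma \ref{index} (ii). Let $\Gamma$ be the set of points of an $r$-chain with $d(y_0,y_N)\ge R\equiv Lr$. Define
$$\Sigma(t)\equiv\int_{d(x,\Gamma)<t}V_t(x)^{s-1}\,d\mu(x).$$
Then $\Sigma(t)\sim\sum_{z\in Z}V_t(z)^s$ for every maximal $t$-separated subset $Z$ of $\Gamma$. Let $c_0=1/(8K)$, with $K$ as in Lemma \ref{sep}. We claim that
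\begin{equation}\label{hardy}
\sum_{\tau\in T,\ t\le\tau\le c_0R}\Sigma(\tau)\ls\Sigma(t)\qquad(r\le t\le c_0R).
\end{equation}

Assume this for the moment. Keeping only the largest $\tau$ gives $\Sigma(t)\gs V_R(y_0)^s$ for all $t\in T\cap[r,c_0R]$. Using \eqref{hardy} again with $t=r$, we get, for large $L$,
$$\sum_{i<N}V_r(y_i)^s\gs\Sigma(r)\gs(\log L)\,V_{2Lr}(y_0)^s.$$
The constants do not depend on $L$, so Lemma \ref{index} (ii) follows.

To prove \eqref{hardy}, take $Z$ as above and join $z,z'\in Z$ when $d(z,z')\le4t$. This graph is connected and has bounded degree. Let $f_z\equiv\one_{B(z,t)}/V_t(z)$. For each edge $e=\{z,z'\}$, we can write $f_z-f_{z'}=v_e^\alpha A_e$, where $A_e$ is an atom and $v_e\sim V_t(z)$. Set
$$H\equiv\sum_ev_e^s(S^+A_e)^p,\qquad\text{so that}\qquad\int H\,d\mu\ls\Sigma(t).$$

Fix $\tau\in T\cap[t,c_0R]$, and let $y$ run over a maximal $\tau$-separated subset of $\Gamma$. Choose $z,z'\in Z$ with $d(y,z)<t$ and $d(y,z')\ge R/2-t$. Apply Lemma \ref{sep} to $f_z\,d\mu$ and $f_{z'}\,d\mu$, and telescope along a simple path from $z$ to $z'$. The balls $B(y,K\tau)$ have bounded overlap. We therefore obtain a set $E_\tau\subset\{x:d(x,\Gamma)<K\tau\}$ such that
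\begin{equation}\label{wit}
\int_{E_\tau}V_\tau(x)^{s-1}\,d\mu(x)\gs\Sigma(\tau),\qquad\frac1{V_\tau(x)}\ls\sum_ev_e^\alpha|S_\tau A_e(x)|\quad(x\in E_\tau).
\end{equation}
It now suffices to prove that
\begin{equation}\label{goal}
\sum_{\tau:\ x\in E_\tau}V_\tau(x)^{s-1}\ls H(x).
\end{equation}
By Lemma \ref{rd}, $V_\tau(x)$ grows geometrically along the scales $\tau$ in this sum.

In case (R), raise the second inequality in \eqref{wit} to the power $p$. This gives $V_\tau(x)^{s-1}=V_\tau(x)^{-p}\ls H(x)$. The sum in \eqref{goal} is comparable to its first term, so \eqref{goal} holds.

In case (N), we have $|S_\tau A_e(x)|^pV_\tau(x)\le\|S^\nt A_e\|_p^p\ls1$. By \eqref{wit}, the sum in \eqref{goal} is
$$\ls\sum_ev_e^\alpha\sum_{\tau:\ x\in E_\tau}\min\big\{V_\tau(x)^\alpha S^+A_e(x),\,V_\tau(x)^{-1}\big\}\ls\sum_ev_e^\alpha[S^+A_e(x)]^p=H(x).$$
Here we split the inner sum at $V_\tau(x)=[S^+A_e(x)]^{-p}$ and summed two geometric series.
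\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\alpha<\theta$, then Lemma \ref{index} gives \eqref{chain} with $a=\alpha$, and the kernels \eqref{Pk} satisfy (ii). Clearly (ii) implies (iii). Finally, (iii) implies (i) by Lemma \ref{nec} when $p<1$, and (i) always holds when $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Clearly (ii) implies (iii), and (iii) implies (i) by Lemma \ref{nec}. Assume (i). By Lemma \ref{index}, we may apply Lemma \ref{cubes} with $a=1-p$. We take $t_0>{\rm diam}\,\X$ if $\X$ is bounded. Let $E_k^\omega$ be the operator of averaging over the cubes $Q^k_z(\omega)$, and let $M_\omega f\equiv\sup_k|E^\omega_kf|$.

{\it Step 1: the kernel.} Fix one realization whose labels are defined almost everywhere. Its cubes give nested partitions $\mathcal P_k$ of $\X$, up to null sets.

We define bits $\epsilon_i:\X\to\{0,1\}$, $i\ge1$, as follows. Let $\mathcal B_0=\mathcal P_0$. Split each set of the common refinement of $\mathcal B_{i-1}$ and $\mathcal P_i$ into two parts of equal measure. This is possible because $\mu$ has no point masses. Let $\epsilon_i$ be $0$ on one part and $1$ on the other, and call the new partition $\mathcal B_i$. On each set of $\mathcal B_i$, with its normalized measure, $\epsilon_{i+1},\epsilon_{i+2},\dots$ are independent fair bits.

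Choose pairwise disjoint infinite sets $J_k\subset\{i:i>\max\{k,0\}\}$, $k\in\Z$. Let $\xi_k(x)\in[0,1]$ have the binary digits $\epsilon_i(x)$, $i\in J_k$. Then $\xi_k$ is uniformly distributed on every $P\in\mathcal P_k$. For such $P$, choose a Borel map $\Xi_P:[0,1]\to\Omega\times Z_k$ that sends Lebesgue measure to the probability measure
$$\frac{\mu(P\cap Q_z^k(\omega))}{\mu(P)}\,d\PP(\omega).$$
For $x\in P$, define $U_k(x)\equiv Q_z^k(\omega)$, where $(\omega,z)=\Xi_P(\xi_k(x))$.

For almost every $x$, the set $U_k(x)$ meets $P$. Hence $U_k(x)\subset B(x,8t_k)$ and $\mu(U_k(x))\sim V_{t_k}(x)$. On the exceptional null set, put $U_k(x)=B(x,t_k)$. Let $S_k$ be the average over $U_k(x)$, and use it for all $t\in T$ with $t_{k+1}<t\le t_k$. Then
$$\int S_k(x,y)\,d\mu(x)=\E\sum_z\one_{Q_z^k}(y)=1,$$
so $S$ is an AOTI. By construction, for every Borel function $\Psi\ge0$ and every $P\in\mathcal P_k$,
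\begin{equation}\label{law}
\int_P\Psi(S_kf)\,d\mu=\E\int_P\Psi(E_k^\omega f)\,d\mu.
\end{equation}

{\it Step 2: the upper bound.} Let $A$ be an atom on $B=B(y,r)$. We have $S^+A\le\mu(B)^{-1/p}$, which settles the case $B=\X$. For $t_k<r$, the function $S_kA$ vanishes outside $B(y,9r)$.

Let $t_k\ge r$. Then $E_k^\omega A=0$ if $z_k$ is constant on $B$. In any case, $|E_k^\omega A|\ls\mu(B)^{-\alpha}\one_{B(y,5t_k)}/V_{t_k}(y)$. By \eqref{law} and Lemma \ref{cubes} (iii),
$$\|S_kA\|_p^p\ls\frac{W_{\delta_1}(y,r)}{W_{\delta_1}(y,t_k)}\Big(\frac{V_{t_k}(y)}{V_r(y)}\Big)^{1-p}=\Big(\frac r{t_k}\Big)^{\delta_1}.$$
Summing over $k$ gives $\|S^+A\|_p\ls1$. Hence $\|S^+f\|_p\ls\|f\|_{\HH^p_\at}$.

{\it Step 3: decoupling.} We claim that, for $f\in L^2$ and $\lambda>0$,
\begin{equation}\label{dec}
\E\,\mu(\{M_\omega f>\lambda\})\le10\,\mu(\{S^+f>\lambda\}).
\end{equation}
By monotone convergence, we may restrict $k$ to a finite range. Let $D_k\equiv\{|S_kf|>\lambda\}$, a set of finite measure. Define
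\begin{gather*}
\varrho_k\equiv\sum_{P\in\mathcal P_k}\frac{\mu(D_k\cap P)}{\mu(P)}\one_P,\qquad N_k\equiv\Big\{\sum_{j<k}\varrho_j\le1\Big\},\\
Y\equiv\sum_k\one_{D_k\cap N_k},\qquad Y'\equiv\sum_k\varrho_k\one_{N_k}.
\end{gather*}
Each $N_k$ is a union of sets of $\mathcal P_k$, so $\int Y\,d\mu=\int Y'\,d\mu$. Also $\min\{1,\sum_k\varrho_k\}\le Y'\le2$.

Let $j<k$, and consider one set of $\mathcal B_{\max\{k,0\}}$. On it, $\one_{N_j}$, $\one_{N_k}$ and $\varrho_k$ are constant. The event $D_j$ depends only on the bits in $J_j$. The event $D_k$ depends only on the bits in $J_k$, and has probability $\varrho_k$. These two events are thus independent there, and
$$\mu(D_j\cap N_j\cap D_k\cap N_k)=\int_{D_j\cap N_j}\varrho_k\one_{N_k}\,d\mu.$$
Consequently $\int Y^2\,d\mu\le\int Y\,d\mu+2\int YY'\,d\mu\le5\int Y\,d\mu$. By the Cauchy--Schwarz inequality,
$$\int Y'\,d\mu=\int Y\,d\mu\le5\mu(\{Y>0\})\le5\mu(\{S^+f>\lambda\}).$$
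On the other hand, a point with $\sum_k\varrho_k\le1$ belongs to every $N_k$. So, by \eqref{law},
\begin{align*}
\E\,\mu(\{M_\omega f>\lambda\})&\le\mu\Big(\Big\{\sum_k\varrho_k>1\Big\}\Big)+\sum_k\E\,\mu(N_k\cap\{|E_k^\omega f|>\lambda\})\\
&\le2\int Y'\,d\mu.
\end{align*}
This proves \eqref{dec}.

{\it Step 4: the lower bound.} Let $f\in L^2$ be nonzero, with $S^+f\in L^p$. By \eqref{dec}, there is a set of $\omega$ of positive probability on which $\|M_\omega f\|_p\ls\|S^+f\|_p$. Fix such an $\omega$ whose labels are defined almost everywhere.

Let $c_z^k$ be the average of $f$ over $Q^k_z(\omega)$, and let $g\equiv C[\HL((M_\omega f)^q)]^{1/q}$ with $0<q<p$. Then $g\in L^p\cap L^2$, and Lemma \ref{mart} applies with $\ell=\infty$. It gives $E_m^\omega f=\sum\lambda_iA_i^m$, where the terms have majorants independent of $m$ whose sum is $\ls g$. As $m\to\infty$, we have $E_m^\omega f\to f$ in $L^2$. By dominated convergence, $f=\sum\lambda_iA_i$ in $L^2$, with
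$$\sum_i\lambda_i|A_i|\ls g,\qquad\sum_i\lambda_i^p\ls\|S^+f\|_p^p.$$
This proves (ii).

{\it Step 5: the Coifman--Weiss quasi-norm.} Let $f$ be a finite linear combination of atoms. We first check that the series of Step 4 represents $f$ in $H^p_\at$. This is clear if $p=1$ or if $\X$ is bounded, since $g$ is a bounded function.

Otherwise $\int f\,d\mu=0$. By Lemma \ref{cubes} (iii), the support of $f$ lies in a single cube almost surely, and we choose $\omega$ with this property. Then $M_\omega f$ is bounded and has bounded support. Fix $x_1\in\X$ and put $R=1+d(x_1,y)$. With constants depending on $f$ and $\phi$, we have $g(y)\ls V_R(x_1)^{-1/p}$ and $|\phi(y)|\ls V_R(x_1)^\alpha$ for $\phi\in\Lip(\alpha)$. So $g|\phi|\ls g^p\in L^1$, and the series converges to $f$ against $\phi$. Hence $\|f\|_{H^p_\at}\ls\|S^+f\|_p$.

Conversely, assume $(H_p)$, and let $f=\sum\lambda_iA_i$ be any representation in $H^p_\at$. Testing against $P_t(x,\cdot)$ gives $P_tf=\sum\lambda_iP_tA_i$. Let $A$ be an atom on $B(y,r)$. If $r\ge t$, then $P_tA$ is a bounded multiple of an atom on $B(y,Cr)$. If $r<t$, the bound on $[P_t(x,\cdot)]_\alpha$ shows that it is a bounded multiple of an atom on $B(y,Ct)$. In both cases $|P_tA(x)|\ls V_t(x)^{-1/p}$, so the series for $P_tf$ converges uniformly on bounded sets.

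Since each $U_k(x)$ is bounded, Step 2 gives $\|S^+P_tf\|_p^p\ls\sum|\lambda_i|^p$. As $t\to0$, we have $P_tf\to f$ in $L^1$. Fatou's lemma now yields $\|S^+f\|_p\ls\|f\|_{H^p_\at}$.
\end{proof}

\end{document}
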